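# Stabilizer Rényi Entropy and Stabilizer Fidelity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the stabilizer Rényi entropy of a pure state fixes its min-relative entropy of magic up to explicit constants, for any number of qubits: $M_2/4\le D_{\min}\le14M_2$. The upper bound is new. It follows from the inequality $F\ge P_3^{\,7}$ between stabilizer fidelity and stabilizer purity, for which the smallest previous exponent known to us is 112. As the Rényi index grows, our exponent tends to 1, which is optimal. Consequently, no stabilizer-preserving conversion of pure states raises $M_2$ by more than a constant factor. Some factor is necessary: we construct a completely stabilizer-preserving channel that increases $M_2$. Such channels therefore achieve pure-state conversions that no stabilizer protocol can.

*Introduction.*— Clifford circuits acting on stabilizer states can be simulated classically, so a quantum advantage needs a further resource, called nonstabilizerness or magic. There are two common ways to quantify it. One can search all stabilizer states for the closest one, which gives the stabilizer fidelity $F$ [1]. Its meaning is direct, but it is hard to evaluate. Alternatively, one can take moments of the Pauli expectation values. This gives the stabilizer Rényi entropies $M_\alpha$ of Leone, Oliviero and Hamma [2], which can be computed and measured without any optimization.

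Reference [2] proved that $M_\alpha$ is faithful, additive and Clifford invariant, and bounded it from above by the stabilizer nullity and the robustness of magic. Two questions about its quality as a measure remained.

The first is quantitative faithfulness: how close to a stabilizer state must a state of given entropy be? The results of Refs. [3,4] answer this for small entropy. A polynomial bound at all entropies was obtained in Refs. [5–7] from the polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [8]; Ref. [9] is a recent survey. The smallest explicit exponent we know of is 112, due to Bao, van Dordrecht and Helsen [6].

The second is monotonicity. Under stabilizer protocols it fails for $\alpha<2$ [10] and holds for integer $\alpha\ge2$ [11]. The axiomatic theory of magic allows the larger class of completely stabilizer-preserving channels [12,13], and we know of no result for this class at $\alpha\ge2$.

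In this Letter, we lower the exponent from 112 to 7 and find its optimal value in the limit of large $\alpha$. We then show that, in the axiomatic theory, $M_2$ is monotone up to a constant factor but not exactly. All proofs are in the Supplemental Material.

*Stabilizer entropy and stabilizer fidelity.*— Let $|\psi\rangle$ be a pure state of $n$ qubits and $d=2^n$. Logarithms are in base 2. Label the Hermitian Pauli strings $W_v$ by $v\in\mathbb F_2^{2n}$, and set

$$g(v)=\langle\psi|W_v|\psi\rangle^2,\qquad P_\alpha=\frac1d\sum_v g(v)^\alpha,\qquad M_\alpha=\frac{\log P_\alpha}{1-\alpha}.$$

The entropy $M_\alpha$ is nonincreasing in $\alpha$. The stabilizer fidelity and the min-relative entropy of magic are

$$F=\max_{|s\rangle\in\mathrm{STAB}}|\langle s|\psi\rangle|^2,\qquad D_{\min}=-\log F .$$

For $\alpha>1$ it is known that $P_\alpha\ge F^{2\alpha}$ [10]. Our main result is a converse.

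**Theorem 1:** Every pure state of any number of qubits satisfies

$$F\ge P_3^{\,7}.\tag{1}$$

Hence $D_{\min}\le14M_\alpha$ for all $\alpha\le3$. In particular,

$$\tfrac14M_2\le D_{\min}\le14M_2 .\tag{2}$$

Equation (1) has no prefactor, whereas the bound of Ref. [6] reads $F=\Omega(P_3^{112})$. The bound $F\ge(4P_3-1)/3$ of Ref. [4] is stronger near $P_3=1$ but empty for $P_3\le1/4$.

The earlier proofs pass through a set of Pauli strings with large expectation values and refine it several times, losing a power at each step. We work throughout with Shannon entropies of one random triple of Pauli strings whose labels sum to zero. We also use the following estimate.

**Proposition:** Let $X$ be a random variable on $\mathbb F_2^N$, let $X'$ be an independent copy, and set $\delta(X)=H(X+X')-H(X)$. There is a subspace $K$ with

$$H(X\bmod K)+\tfrac12\dim K\le\tfrac12H(X)+2\delta(X).\tag{3}$$

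This is the entropic Freiman–Ruzsa theorem for a single variable. In place of the constant 2, Ref. [8] gives $11/2$ and Liao [14] gives 5. With Liao's constant, our argument would give the exponent 16 in Eq. (1).

*Large Rényi index.*— As $\alpha\to\infty$, $P_\alpha$ tends to $2^{-\nu}$, where $\nu$ is the stabilizer nullity, and $F\ge2^{-\nu}$. This convergence is not uniform over states. The next theorem gives a bound that is uniform.

**Theorem 2:** For every integer $\alpha\ge3$ and every pure state,

$$F\ge P_\alpha^{\,c_\alpha},\qquad c_\alpha=\Big[1-\tfrac67\,(3/\alpha)^{1/26}\Big]^{-1}.\tag{4}$$

For no $\alpha>1$ does an exponent below 1 hold for all $n$.

Since $c_\alpha\to1$, the best constant in $D_{\min}\le C_\alpha M_\alpha$ is $C_\alpha=(1+o(1))\alpha$.

*Testing stabilizer states.*— The six-copy test of Ref. [3] accepts with probability $(1+P_3)/2$. If $F\ge\epsilon_1$, then $P_3\ge\epsilon_1^6$. If $F\le\epsilon_2$, Eq. (1) gives $P_3\le\epsilon_2^{1/7}$. Thus $O(\epsilon_1^{-12})$ copies separate the two cases whenever $\epsilon_2\le2^{-7}\epsilon_1^{42}$. The exponent of Ref. [6] requires $\epsilon_2=O(\epsilon_1^{672})$.

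*Monotonicity.*— A channel is stabilizer preserving if it maps mixtures of stabilizer states to such mixtures. It is completely stabilizer preserving (CSP) if this remains true with ancillas, or equivalently if its Choi state is a mixture of stabilizer states [12]. Every stabilizer protocol is CSP.

Suppose a stabilizer-preserving channel maps $|\psi\rangle$ to $|\phi\rangle$. Channels do not decrease fidelity, so $D_{\min}(\phi)\le D_{\min}(\psi)$. Equation (2) then gives

$$M_2(\phi)\le56\,M_2(\psi).\tag{5}$$

The factor cannot be reduced to 1, even for CSP channels.

**Theorem 3:** For every real $\alpha>3/2$ there are pure states $|\psi\rangle,|\phi\rangle$ and a CSP channel mapping $|\psi\rangle$ exactly to $|\phi\rangle$, with $M_\alpha(\phi)>M_\alpha(\psi)$.

Together with Ref. [10], this shows that no stabilizer entropy of finite index is a CSP monotone.

**Example:** For $\alpha=2$ the construction gives a 971-qubit input and an 80-qubit output, with

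$$M_2(\psi)\le33,\qquad M_2(\phi)=30+10\log\tfrac{1125}{908}>33.09 .$$

By Ref. [11], no deterministic stabilizer protocol performs this conversion. By additivity, a pure catalyst does not help. Exact many-copy conversion has rate below $0.998$ under protocols, but at least 1 under CSP channels. Heimendahl, Heinrich and Gross [13] proved that the two classes differ as sets of channels. The example shows that they also order pure states differently.

*Conclusions.*— The stabilizer entropy $M_2$ determines $D_{\min}$ within the factors of Eq. (2). It is therefore an approximate monotone for all stabilizer-preserving conversions of pure states, although exact monotonicity stops short of CSP channels. We have not found the optimal exponent in Eq. (1), which lies between 1 and 7. The slow convergence in Eq. (4) is probably not optimal either.

## References

[1] S. Bravyi *et al.*, Quantum **3**, 181 (2019).

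[2] L. Leone, S. F. E. Oliviero, and A. Hamma, Phys. Rev. Lett. **128**, 050402 (2022).

[3] D. Gross, S. Nezami, and M. Walter, Commun. Math. Phys. **385**, 1325 (2021).

[4] S. Grewal, V. Iyer, W. Kretschmer, and D. Liang, *Improved stabilizer estimation via Bell difference sampling*, STOC 2024.

[5] S. Arunachalam and A. Dutt, arXiv:2408.06289; S. Arunachalam, S. Bravyi, and A. Dutt, arXiv:2410.22220.

[6] Z. Bao, P. van Dordrecht, and J. Helsen, arXiv:2410.21811.

[7] S. Mehraban and M. Tahmasbi, arXiv:2410.24202.

[8] W. T. Gowers, B. Green, F. Manners, and T. Tao, Ann. of Math. **201**, 515 (2025).

[9] J. Briët, D. Castro-Silva, A. Dutt, and T. Gur, arXiv:2612.18993.

[10] T. Haug and L. Piroli, Quantum **7**, 1092 (2023).

[11] L. Leone and L. Bittel, Phys. Rev. A **110**, L040403 (2024).

[12] J. R. Seddon and E. T. Campbell, Proc. R. Soc. A **475**, 20190251 (2019).

[13] A. Heimendahl, M. Heinrich, and D. Gross, arXiv:2011.11651.

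[14] J.-J. Liao, arXiv:2404.09639.

[15] E. Arıkan, IEEE Trans. Inf. Theory **55**, 3051 (2009).

[16] J. Park, arXiv:2610.38525.

---

# Supplemental Material

## I. The entropy inequality: proof of Eq. (3)

The four-copy argument below comes from Ref. [8], and the transforms $X^\pm$ are those of polar coding [15]. We add an induction on dimension, modeled on Harder–Narasimhan semistability. Sparse families of conditional laws are also used, together with Ref. [8], by Park [16].

For independent variables write $\operatorname{dist}[X;Y]=H(X+Y)-\frac12H(X)-\frac12H(Y)\ge0$. Let $U_K$ be uniform on a subspace $K$. We use two results of Ref. [8].

**(F1)** (Theorem 1.8.) For any $X,Y$ on $\mathbb F_2^N$, some subspace $K$ satisfies $\operatorname{dist}[X;U_K]+\operatorname{dist}[Y;U_K]\le11\operatorname{dist}[X;Y]$.

**(F2)** (Lemma A.2, in characteristic 2.) For jointly distributed $T_1,T_2$ and $T_3=T_1+T_2$,

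$$\mathbb E_{t\sim T_3}\,\delta(T_1|T_3=t)\le3I(T_1;T_2)+2H(T_3)-H(T_1)-H(T_2).$$

### A. Sources

A *source* $X$ is a variable on $\mathbb F_2^N$ together with finite-valued side information $R$. Put $h(X)=H(X|R)$ and call $h(X)/N$ its *rate*. Let $X_r$ be the law of $X$ given $R=r$, regarded as a source without side information.

Given a subspace $K$ and an independent copy $(X',R')$, define four sources:

- $X/K$ is $X\bmod K$, with side information $R$.
- $X_K$ is the component of $X$ in $K$ along a fixed complement, with side information $(R,X\bmod K)$.
- $X^+$ is $X+X'$, with side information $(R,R')$.
- $X^-$ is $X$, with side information $(X+X',R,R')$.

The chain rule gives $h(X)=h(X/K)+h(X_K)$ and $h(X^\pm)=h(X)\pm\delta(X)$. The latter extends the definition of $\delta\ge0$ to sources. Comparing the conditioning variables gives

$$h(X^+/K)=h((X/K)^+),\qquad h((X^-)_K)=h((X_K)^-),\qquad h((X^+)_K)\ge h((X_K)^+).$$

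In particular,

$$\delta(X)\ge\delta(X/K)+\delta(X_K).\tag{S.1}$$

For $s\in[0,1]$ define

$$\Delta_X(s)=\min_K\big[h(X/K)+s\dim K\big]-s\,h(X),\qquad B(X)=2\int_0^1\Delta_X(s)\,ds .$$

The function $\Delta_X$ is concave and vanishes at 0 and 1. Therefore

$$0\le\Delta_X(s)\le B(X),\qquad\Delta_X(s)\le2\Delta_X(\tfrac12).\tag{S.2}$$

Without side information, $\Delta_X(\frac12)=\min_K\operatorname{dist}[X;U_K]$, and Eq. (3) states that $\Delta_X(\frac12)\le2\delta(X)$. It thus suffices to prove

$$\delta(X)\ge\tfrac12B(X)\quad\text{for every source.}\tag{S.3}$$

Call $X$ *$a$-dense* if $h(X/K)\ge a(N-\dim K)$ for all $K$. Call it *$b$-sparse* if $h(X_K)\le b\dim K$ for all $K$. Density passes to $X/K$ and sparsity passes to $X_K$. In the two cases respectively,

$$\Delta_X(a)=a\,(N-h(X)),\qquad\Delta_X(b)=(1-b)\,h(X).\tag{S.4}$$

A source of rate $t$ is $t$-dense if and only if it is $t$-sparse. We then call it *balanced*, and Eq. (S.4) gives $B(X)=Nt(1-t)$.

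### B. Four lemmas

**Lemma 1.** If Eq. (S.3) holds in dimensions below $N$, it holds for every unbalanced source on $\mathbb F_2^N$.

*Proof.* Let $t$ be the rate, and let $K$ minimize $h(X/K)+t\dim K$. The trivial subspaces both give $tN$. Since $X$ is unbalanced, the minimum is smaller, so $K$ is proper and nonzero. By minimality, $X_K$ is $t$-dense and $X/K$ is $t$-sparse.

For $s\le t$, restrict the minimum defining $\Delta_X(s)$ to subspaces containing $K$. For $s\ge t$, restrict it to subspaces contained in $K$. In both cases Eq. (S.4) gives $\Delta_X(s)\le\Delta_{X/K}(s)+\Delta_{X_K}(s)$. Integrate and use Eq. (S.1). ∎

**Lemma 2.** Suppose Eq. (S.3) holds in dimensions below $N$. Let $X$ be a balanced source on $\mathbb F_2^N$ of rate $t$, and put $\tau=t(1-t)$. Then $X^+$ is $a$-dense and $X^-$ is $b$-sparse, where

$$a=\min\{t+\tau/2,\ h(X^+)/N\},\qquad b=\max\{t-\tau/2,\ h(X^-)/N\}.$$

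*Proof.* Let $K\ne0$ and $N'=N-\dim K$. The source $X/K$ is $t$-dense, so Eqs. (S.2)–(S.4) give

$$h(X^+/K)\ge h(X/K)+\tfrac t2\big(N'-h(X/K)\big)\ge(t+\tau/2)N'.$$

Similarly, if $K$ is proper, then $X_K$ is $t$-sparse and

$$h((X^-)_K)\le h(X_K)-\tfrac{1-t}2h(X_K)\le(t-\tau/2)\dim K .$$

The second entries in $a$ and $b$ cover the remaining subspace in each case. ∎

**Lemma 3.** If $X$ is $a$-dense, then $\delta(X)\ge a(N-h(X))-\mathbb E_r\Delta_{X_r}(a)$.

*Proof.* Fix $r$ and $K$. Apply the chain rule modulo $K$, and recall that adding an independent variable does not lower entropy:

$$H(X_r+X'|R')\ge h(X/K)+H(X_r|X_r\bmod K)\ge aN+H(X_r)-\big[H(X_r\bmod K)+a\dim K\big].$$

Choose the best $K$ for each $r$, and average over $r$. ∎

**Lemma 4.** Put $I(X)=2\delta(X)-\delta(X^+)-\delta(X^-)$ and $Y=(X^-)^+$. Then $I(X)\ge0$ and $\mathbb E_r\delta(Y_r)\le3I(X)$.

*Proof.* Take four independent copies $(X_i,R_i)$, and let $\omega=(X_1+X_2+X_3+X_4,R_1,\dots,R_4)$. Put $T_1=X_1+X_2$, $T_2=X_2+X_3$ and $T_3=X_1+X_3$.

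The source $(X^+)^-$ is $T_1$ given $\omega$, and $Y$ is $T_1$ given $(T_3,\omega)$. The difference of their entropies is $I(X)$, so $I(X)=I(T_1;T_3|\omega)\ge0$.

Permuting the copies shows that the three entropies $H(T_i|\omega)$ coincide, as do the three conditional mutual informations. Apply (F2) for each value of $\omega$ and average. ∎

### C. Proof of Eq. (S.3)

Suppose $N$ is the least dimension in which Eq. (S.3) fails. Let $\kappa<1/2$ be the infimum of $\delta/B$ over sources on $\mathbb F_2^N$ with $B>0$. By Lemma 1, every source with $\delta<B/2$ is balanced.

First we show that $\kappa>0$. By (F1), $\Delta_{X_r}(\frac12)\le11\operatorname{dist}[X_r;X_{r'}]$, and the average of this distance over independent $r,r'$ is $\delta(X)$. For balanced $X$, Lemma 3 and Eq. (S.2) then give $\delta\ge B-22\delta$. Hence $\kappa\ge1/23$.

Choose $X$ with $\delta/B=\kappa'=\kappa+\eta<1/2$, where $\eta\ge0$ is arbitrarily small. From now on, divide all entropic quantities by $N$. Let $t\in(0,1)$ be the rate of $X$, and put

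$$\tau=t(1-t),\qquad x=\delta(X)=\kappa'\tau,\qquad u=t-x,\qquad v=u(1-u).$$

*First generation.* Since $x<\tau/2$, Lemma 2 shows that $X^+$ and $X^-$ are balanced, with rates $t+x$ and $u$. Write $w=\delta(X^-)=\kappa v+\sigma$, where $\sigma\ge0$. Using $\delta(X^+)\ge\kappa(t+x)(1-t-x)$, we find for $I=I(X)$ that

$$I+\sigma\le2x-\kappa(2\tau-2x^2)=2\kappa x^2+2\eta\tau.\tag{S.5}$$

*Second generation.* The sources $Y=(X^-)^+$ and $Z=(X^-)^-$ have rates $y=u+w$ and $z=u-w$. In particular $w\le1/2$. Put $e=\max\{w-v/2,0\}\le\sigma$. By Lemma 2, $Y$ is $(y-e)$-dense and $Z$ is $(z+e)$-sparse.

By Lemma 4, $\mathbb E_rB(Y_r)\le3I/\kappa$. Lemma 3 and Eqs. (S.2) and (S.4) now give

$$\delta(Y)\ge(y-e)(1-y)-3I/\kappa,\qquad\delta(Z)\ge\kappa z(1-z-e).$$

Lemma 4 applied to $X^-$ gives $\delta(Y)+\delta(Z)\le2w$. Also $e(1-y+\kappa z)\le\sigma$. Combining these inequalities,

$$\Phi(w):=(1+\kappa)v+(1-\kappa)(1-2u)w-(1+\kappa)w^2-2w\le\sigma+3I/\kappa .$$

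We have $\Phi'\ge-9/2$ on $[0,1/2]$, and $3/\kappa\ge6$. With Eq. (S.5) this yields

$$\Phi(\kappa v)\le\tfrac{11}2\sigma+3I/\kappa\le3(\sigma+I)/\kappa\le6x^2+6\eta\tau/\kappa.\tag{S.6}$$

*Contradiction.* Direct substitution gives

$$\Phi(\kappa v)/v=(1-\kappa)\big(1+\kappa(1-2u)\big)-(1+\kappa)\kappa^2v .$$

At fixed $u$, this is nonincreasing in $\kappa\in[0,1/2]$. It is therefore at least $(6-7u+3u^2)/8$. Since $u\le t$, it is at least $(6-7t+3t^2)/8$.

Next, $v=\tau\,(1-\kappa'(1-t))(1+\kappa't)$. This implies $\tau\le2v$ and

$$\frac{x^2}{v}=\frac{\tau}{(1/\kappa'-1+t)(1/\kappa'+t)}\le\frac{\tau}{(1+t)(2+t)} .$$

Dividing Eq. (S.6) by $v$, we obtain

$$\frac{12-44t+39t^2+2t^3+3t^4}{8(1+t)(2+t)}\le\frac{12\eta}{\kappa}.$$

By convexity, $2t^3+3t^4\ge3t-17/16$. The numerator is thus at least $39t^2-41t+175/16$, which exceeds $1/7$ for all $t$. The left side therefore exceeds $1/336$, while the right side is arbitrarily small. This proves Eq. (S.3), and hence the Proposition. ∎

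## II. Stabilizer entropy and stabilizer fidelity

Write $D=D_{\min}$ and $\mu_s=-\log P_s$. Let $p=g/d$ be the characteristic distribution, and let $[\cdot,\cdot]$ be the symplectic form. Expanding $\operatorname{tr}(\psi W_w\psi W_w)$ in the Pauli basis gives the self-duality relation [3]

$$\sum_vp(v)(-1)^{[v,w]}=g(w).\tag{S.7}$$

### A. From random Pauli strings to stabilizer states

**Lemma 5.** Every subspace $K\subseteq\mathbb F_2^{2n}$ satisfies $F\ge p(K)^2\,d/|K|$.

*Proof.* After a Clifford unitary, $K$ is generated by $Z$ on each of the first $r$ qubits and by all Pauli strings on the next $k$ qubits. Put $k'=n-r-k$.

Measure the first $r$ qubits in the computational basis. Let $\pi_j$ be the outcome probabilities, $\pi$ their maximum, and $\varrho_j$ the resulting states of the next $k$ qubits. Then

$$p(K)=2^{-k'}\sum_j\pi_j^2\operatorname{tr}\varrho_j^2\le2^{-k'}\pi .$$

Some computational basis state has probability at least $2^{-k-k'}\pi$. Since $|K|=2^{r+2k}$, we get $p(K)^2d/|K|\le2^{-k-k'}\pi^2\le F$. ∎

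The next lemma uses relative entropy in the manner of Liao [14].

**Lemma 6.** If $Y$ is supported where $g>0$, then

$$D\le2\,\mathbb E[-\log g(Y)]-(H(Y)-n)+4\delta(Y).$$

*Proof.* Take $K$ from the Proposition. By Eq. (S.7), $p$ has a nonnegative Fourier transform, so no coset of $K$ has more mass than $K$. Data processing for the relative entropy of $Y$ with respect to $p$ gives

$$n+\mathbb E[-\log g(Y)]-H(Y)\ge-\log p(K)-H(Y\bmod K).$$

Insert this into $D\le-2\log p(K)+\dim K-n$, which is Lemma 5, and apply Eq. (3). ∎

For $s\ge1$, draw $(T_1,T_2,T_3)$ with $T_1+T_2+T_3=0$ and probability $\prod_ig(T_i)^s/\mathcal Z_s$, where $\mathcal Z_s$ is the normalization. This triple is exchangeable. Put

$$m=\mathbb E[-\log g(T_1)]\ge0,\qquad h_1=H(T_1)-n,\qquad h_2=H(T_1,T_2)-2n .$$

Then $I(T_1;T_2)=2h_1-h_2$. Apply Lemma 6 to $T_1$ conditioned on each value of $T_3$, average, and use (F2):

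$$D\le2m-h_1+13\,I(T_1;T_2)=2m+25h_1-13h_2.\tag{S.8}$$

The definition of the triple and Gibbs' inequality give, respectively,

$$h_2=3sm+\log(\mathcal Z_s/d^2),\qquad h_1\le s'm-\mu_{s'}\quad\text{for every }s'\ge1.\tag{S.9}$$

### B. Proof of Theorem 1

Take $s=1$. Fourier inversion and Eq. (S.7) give $\mathcal Z_1=d^{-2}\sum_w(d\,g(w))^3=d^2P_3$. Hence $h_2=3m-\mu_3$.

Since $\mu_1=0$, the choices $s'=1$ and $s'=3$ in Eq. (S.9) give

$$25h_1\le19m+6(3m-\mu_3).$$

In Eq. (S.8) the terms in $m$ cancel:

$$D\le(2+37-39)m+(13-6)\mu_3=7\mu_3=14M_3 .$$

This is Eq. (1). The remaining claims follow from $M_3\le M_\alpha$ for $\alpha\le3$ and from $P_2\ge F^4$. ∎

### C. Proof of Theorem 2

Let $s\ge3$, and let $X,X'$ be independent with law $g^s/(dP_s)$. Equation (S.7) and the Cauchy–Schwarz inequality give

$$\mathbb E\,g(X+X')=\mathbb E_{w\sim p}\Big(\mathbb E(-1)^{[X,w]}\Big)^2\ge\big(\mathbb E\,g(X)\big)^2=(P_{s+1}/P_s)^2 .$$

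By Jensen's inequality,

$$\mathcal Z_s=(dP_s)^2\,\mathbb E\,g(X+X')^s\ge(dP_s)^2(P_{s+1}/P_s)^{2s}.$$

Use this in Eqs. (S.8) and (S.9) with $s'=s+1$. Since $m\ge0$ and $\mu_{s+1}\ge\mu_s$,

$$D\le(27-14s)m+\mu_s+(26s-25)(\mu_{s+1}-\mu_s)\le\mu_s+26s(\mu_{s+1}-\mu_s).$$

Equivalently, $D-\mu_{s+1}\le(1-\frac1{26s})(D-\mu_s)$. Theorem 1 gives $D-\mu_3\le\frac67D$. Iterating from $s=3$ to $s=\alpha-1$,

$$D-\mu_\alpha\le\tfrac67D\prod_{s=3}^{\alpha-1}\Big(1-\frac1{26s}\Big)\le\tfrac67(3/\alpha)^{1/26}D ,$$

which is Eq. (4).

For optimality, the identity string alone gives $P_\alpha\ge1/d$. A Haar-random state has squared overlap at least $\lambda$ with a fixed state with probability $(1-\lambda)^{d-1}$. There are $2^{O(n^2)}$ stabilizer states, so a union bound gives states with $F=O(n^2/d)$. For large $n$ these violate $F\ge P_\alpha^{\,c}$ for any fixed $c<1$. ∎

## III. Monotonicity: proof of Theorem 3

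For a nonempty set $S$ of bit strings, let $|S\rangle$ be their normalized uniform superposition.

### A. The channel

Let $\Omega$ be the space of triples $(x,y,z)\in\mathbb F_2^L\times\mathbb F_2^{r\times L}\times\mathbb F_2^r$. Put $Q(x,y,z)=z+yx$ and $\mathcal A=\{Q=0\}$. The set $\mathcal A$ has density $2^{-r}$ in $\Omega$.

**Lemma 7.** Let $q:\mathbb F_2^L\to\mathbb F_2^r$ have degree at most 2, with $q(0)=0$. If $\mathcal B=\{q=0\}$ has density at least $2^{-r}$, then a CSP channel maps $|\mathcal A\rangle$ to $|\mathcal B\rangle$.

*Proof.* Let $\Gamma$ be the group generated by the affine maps sending $(x,y,z)$ to

$$(x+a,\,y,\,z+ya),\qquad(x,\,y+b,\,z+bx),\qquad(x,\,Gy,\,Gz),$$

with $a,b$ arbitrary and $G$ invertible. The first two types preserve $Q$ and can move any point to $(0,0,Q)$. The third replaces $Q$ by $GQ$. So $\Gamma$ has exactly two orbits, $\mathcal A$ and its complement.

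Write $q(u)=\Lambda(u)u$, where the matrix $\Lambda(u)$ is linear in $u$. Put $\iota(u)=(u,\Lambda(u),0)$, so that $Q\circ\iota=q$. Define

$$K_\gamma=\sqrt{\frac{|\mathcal A|}{|\mathcal B||\Gamma|}}\ \sum_u|u\rangle\langle\gamma\iota(u)|,\qquad\gamma\in\Gamma .$$

By transitivity, $\sum_\gamma K_\gamma^\dagger K_\gamma$ is diagonal. It equals 1 on $\mathcal A$, and on the complement it equals

$$\theta=\frac{|\mathcal A|\,(2^L-|\mathcal B|)}{|\mathcal B|\,(|\Omega|-|\mathcal A|)} .$$

The density assumption gives $\theta\le1$. Adding the Kraus operators $\sqrt{1-\theta}\,|0\rangle\langle\omega|$ for $\omega\notin\mathcal A$ therefore produces a channel.

The Choi vector of each Kraus operator is proportional to a uniform superposition over an affine subspace, which is a stabilizer state. The channel is thus CSP. Finally, $K_\gamma|\mathcal A\rangle=|\Gamma|^{-1/2}|\mathcal B\rangle$, and the added operators annihilate $|\mathcal A\rangle$. ∎

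Kraus operators supported on affine subspaces also underlie the channel of Ref. [13].

### B. Entropy of the input

Hadamard gates on $z$ turn $|\mathcal A\rangle$ into the phase state with amplitudes proportional to $f=(-1)^{z\cdot yx}$. Consider a shift $a=(a_x,a_y,0)$. Such shifts form a fraction $2^{-r}$ of all shifts.

For each of them, the product

$$f(\omega+a)f(\omega)=(-1)^{z\cdot(a_yx+ya_x+a_ya_x)}$$

depends on at most $2r$ linear forms. Its squared Fourier coefficients are the values of $g$ on Pauli strings with $X$ part $a$. They sum to 1 and at most $4^r$ are nonzero, so their $\alpha$th powers sum to at least $4^{-r(\alpha-1)}$. Hence

$$P_\alpha(\mathcal A)\ge2^{-r(2\alpha-1)}.\tag{S.10}$$

### C. Entropy of the output

Let $\mathcal E\subset\mathbb F_2^{2\ell}$ be the zero set of

$$q_0(u)=u_1+u_2+u_1u_2+u_3u_4+\dots+u_{2\ell-1}u_{2\ell}.$$

Put $\epsilon=2^{-\ell}$ and $\varphi=(-1)^{q_0}$. The mean of $\varphi$ is $-\epsilon$, so $\mathcal E$ has density $(1-\epsilon)/2$. All Fourier coefficients $\hat\varphi(b)$ have modulus $\epsilon$.

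Let $J$ be the invertible alternating matrix of the polarization of $q_0$. Then $\varphi(u)\varphi(u+a)=\varphi(a)(-1)^{u\cdot Ja}$ and $\hat\varphi(Ja)=-\epsilon\varphi(a)$. Expanding the indicator $(1+\varphi)/2$ of $\mathcal E$ gives

$$|\langle\mathcal E|X^aZ^b|\mathcal E\rangle|=\frac{\big|\mathbf 1_{b=0}+(1+(-1)^{a\cdot b})\hat\varphi(b)+\varphi(a)\mathbf 1_{b=Ja}\big|}{2(1-\epsilon)} .$$

Apart from the identity, there are $2(4^\ell-1)$ values equal to $\frac{1-2\epsilon}{2(1-\epsilon)}$ and $(4^\ell-1)(4^\ell/2-1)$ values equal to $\frac{\epsilon}{1-\epsilon}$. All other values vanish. Therefore

$$P_\alpha(\mathcal E)=\epsilon^2+\frac{1-\epsilon^2}{(1-\epsilon)^{2\alpha}}\Big[2^{1-2\alpha}(1-2\epsilon)^{2\alpha}+\big(\tfrac12-\epsilon^2\big)\epsilon^{2\alpha-2}\Big].\tag{S.11}$$

For $\alpha>3/2$ this gives $2^{2\alpha-1}P_\alpha(\mathcal E)=1-2\alpha\epsilon+o(\epsilon)$.

Let $k$ be the largest integer with $(1-\epsilon)^k\ge1/2$, and set $r=k+1$ and $L=2\ell k$. Take $q$ to consist of $k$ copies of $q_0$ on disjoint variables and one zero polynomial. Then $\mathcal B=\mathcal E^k$ has density at least $2^{-r}$, so Lemma 7 applies.

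As $\ell\to\infty$, we have $k\epsilon\to\ln2$. By Eq. (S.10) and multiplicativity of $P_\alpha$,

$$\frac{P_\alpha(\mathcal B)}{P_\alpha(\mathcal A)}\le2^{2\alpha-1}\big(2^{2\alpha-1}P_\alpha(\mathcal E)\big)^k\longrightarrow2^{2\alpha-1}\,2^{-2\alpha}=\tfrac12 .$$

Thus $M_\alpha(\mathcal B)>M_\alpha(\mathcal A)$ for large $\ell$, which proves Theorem 3. ∎

For the Example, take $\alpha=2$ and $\ell=4$. Then $k=10$, $r=11$ and $L=80$, so the input has $80+880+11=971$ qubits. Equation (S.10) gives $M_2(\mathcal A)\le33$. Equation (S.11) gives $8P_2(\mathcal E)=908/1125$, so $M_2(\mathcal B)=30+10\log(1125/908)$.
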